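\documentclass[a4paper]{amsart}
\usepackage{amsthm,amssymb,enumerate}

\def\er{\mathbb R}
\def\rn{\mathbb R^n}
\def\rk{\mathbb R^k}
\def\Rm{\mathbb R^m}
\def\H{\mathcal H}
\def\A{\mathcal A}
\def\D{\mathcal D}
\def\F{\mathcal F}
\def\W{\mathcal W}
\def\PP{\mathbf P}
\def\EE{\mathbf E}
\def\ep{\varepsilon}
\def\dist{\operatorname{dist}}
\def\spt{\operatorname{spt}}
\def\cost{\operatorname{cost}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmrk}[thm]{Remark}
\numberwithin{equation}{section}

\title[$AM$--modulus and Hausdorff measure of arbitrary codimension]
{$AM$--modulus and Hausdorff measure of arbitrary codimension in $\rn$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1\le k<n$ and let $\Sigma_L(E)$ be the family of $k$--dimensional $L$--Lipschitz graphs which meet a set $E\subset\rn$. We prove that
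$$AM(\Sigma_L(E))\approx\H^{n-k}(E)$$
for Suslin sets $E$. The base plane of the graphs and the constant $L>0$ can be prescribed, and $E$ need not be rectifiable. For an arbitrary set, the $M_1$--modulus of the entire graphs meeting it is comparable to its Hausdorff content. In particular, the $k$--dimensional Lipschitz surfaces meeting $E$ form an exceptional family of order one if and only if $\H^{n-k}(E)=0$. This supplies the case $p=1$ which is missing from Fuglede's characterization of 1957.
\end{abstract}

\maketitle

\section{Introduction}

A set can be measured by the modulus of the curves, or of the surfaces, that meet it. For the family $\Gamma(E)$ of paths meeting a Suslin set $E\subset\rn$, Honzlov\'a Exnerov\'a, Mal\'y and Martio \cite{HMM} proved that
\begin{equation}\label{Ecurves}
AM(\Gamma(E))\approx\H^{n-1}(E),
\end{equation}
where $AM$ is the approximation modulus of \cite{M}. Their theorem holds also in complete doubling spaces with a Poincar\'e inequality. They pointed out that the $M_p$--modulus of paths gives no such description of $\H^{n-p}$ for $p>1$. The lower bound in \eqref{Ecurves} comes from the co--area formula and the boxing inequality \cite{Gu}, \cite{Fle}, which belong to codimension one.

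For surfaces the question goes back to Fuglede \cite[Chapter II, \S3]{Fug}, see also \cite{FM}. Let $\mathcal S^k(E)$ be the family of $k$--dimensional Lipschitz surfaces meeting $E$. For $1<p\le n/k$ he showed that $M_p(\mathcal S^k(E))=0$ if and only if some non--negative $L^p$ function has a Riesz potential of order $k$ which is infinite on $E$ but not everywhere. For $p=1$ this condition is necessary but not sufficient: it holds for an $(n-k)$--dimensional cube, although the $k$--planes orthogonal to the cube have positive modulus. To our knowledge no characterization was known for $p=1$ and $k\ge2$.

In this paper we settle the case $p=1$ and extend \eqref{Ecurves} to every integer codimension in $\rn$. Write $\rn=\rk\times\Rm$, $x=(x',x'')$, and fix any $L>0$. Let $\Sigma_L(E)$ consist of the graphs of $L$--Lipschitz maps from balls of $\rk$ to $\Rm$ which meet $E$, and let $\Sigma_L^\infty(E)$ consist of such graphs over the whole of $\rk$. We show that
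\begin{equation}\label{Emod}
AM(\Sigma_L(E))\approx\H^{n-k}(E),\qquad M_1(\Sigma^\infty_L(E))\approx\H_\infty^{n-k}(E),
\end{equation}
the first for Suslin sets and the second for all sets (Theorems \ref{TAM} and \ref{Tcontent}). The second relation is a boxing inequality in codimension $k$. It gives
$$M_1(\mathcal S^k(E))=0\iff\H^{n-k}(E)=0 .$$

These results follow from one inequality. Put
\begin{equation}\label{ET}
T_L\rho(x)=\inf\Bigl\{\int_{\rk}\rho(y,f(y))\,dy\colon f\colon\rk\to\Rm\text{ is $L$--Lipschitz},\ f(x')=x''\Bigr\}.
\end{equation}
Our main result, Theorem \ref{Tmain}, states that
\begin{equation}\label{Emain}
\int T_L\rho\,d\sigma\le C\int_{\rn}\rho\,dz
\end{equation}
for every measure $\sigma$ with $\sigma(B(z,r))\le r^{n-k}$ for all balls. In dual form, every such measure is the distribution of a marked point on a random Lipschitz graph of bounded intensity (Theorem \ref{Tplan}). For $k=1$ this is close to the solvability of $\operatorname{div}F=\sigma$ in $L^\infty$, see \cite{PT}.

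For rectifiable sets \eqref{Emod} can be obtained from parallel planes. For other sets the obvious families fail. By the Besicovitch--Federer theorem, a purely unrectifiable set of finite measure is missed by almost every $k$--plane. An average over the planes through $x$ replaces $T_L\rho$ by a Riesz potential, for which \eqref{Emain} is false. Level sets of a Lipschitz map do not suffice either, since there is a planar compact set of positive length all of whose Lipschitz images in $\er$ are null \cite{VIM}, \cite{Ke}.

We build the graph through $x$ scale by scale. It stays near a plane through $x$ as long as this plane keeps away from most of $\sigma$, and otherwise it turns to another plane. In Section 4 we show that turns are rare along every rectifiable set. The places where they accumulate are therefore quantitatively unrectifiable, and in Section 3 we show that such a set can be avoided by a Lipschitz perturbation of the graph. Section 5 combines the two facts, and the applications to moduli are in Section 6. The proof is Euclidean, and we do not treat metric measure spaces.

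\section{Preliminaries}

Throughout, $n=k+m$ with $k,m\ge1$. Balls are open, $|A|$ is the Lebesgue measure of $A$, and $\H^m$ is normalized to agree with it on $\Rm$. The Hausdorff content is denoted by $\H^m_\infty$. Unless otherwise stated, $C$ denotes constants which depend only on $n$. A Radon measure $\sigma$ in $\rn$ is a \textit{Frostman measure} if
$$\theta(z,r):=r^{-m}\sigma(B(z,r))\le1\qquad\text{for all }z\in\rn,\ r>0 .$$

A $k$--dimensional \textit{Lipschitz surface} is a set in which every point has a relative neighborhood that is a bi--Lipschitz image of an open subset of $\rk$. Let $\Sigma$ be a family of such surfaces. The modulus $M_1(\Sigma)$ is the infimum of $\int\rho\,dz$ over Borel functions $\rho\ge0$ with $\int_S\rho\,d\H^k\ge1$ for all $S\in\Sigma$. The modulus $AM(\Sigma)$ is the infimum of $\liminf_i\int\rho_i\,dz$ over sequences of Borel functions $\rho_i\ge0$ with $\liminf_i\int_S\rho_i\,d\H^k\ge1$ for all $S\in\Sigma$. Such functions and sequences are called \textit{admissible}.

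If $S$ is the graph of an $L$--Lipschitz map $f$ on $\Omega\subset\rk$, then
\begin{equation}\label{Earea}
\int_\Omega\rho(y,f(y))\,dy\le\int_S\rho\,d\H^k\le(1+L^2)^{k/2}\int_\Omega\rho(y,f(y))\,dy .
\end{equation}
If $\rho$ is lower semicontinuous, then so is $T_L\rho$, by the Arzel\`a--Ascoli theorem and Fatou's lemma.

The upper bounds in \eqref{Emod} are elementary, cf.\ \cite[Theorem 2.1]{HMM}.

\begin{thm}\label{Tupper}
For every $E\subset\rn$,
$$M_1(\Sigma_L^\infty(E))\le C(n,L)\,\H^m_\infty(E),\qquad AM(\Sigma_L(E))\le C(n,L)\,\H^m(E).$$
If $\H^m(E)=0$, then $M_1(\mathcal S^k(E))=0$.
\end{thm}

\begin{proof}
Given a cover of $E$ by balls $B(x_i,r_i)$, let $\rho=\sum_ir_i^{-k}\chi_{B(x_i,2r_i)}$. Then $\int\rho\,dz\le C\sum_ir_i^m$. If $x\in S\cap E$ and $\H^k(S\cap B(x,r))\ge\beta r^k$ for $r\le\sup_ir_i$, then $\int_S\rho\,d\H^k\ge\beta$.

For an entire graph this lower bound holds for all $r$ with $\beta=\beta(k,L)$, which gives the first inequality. For a graph over a ball it holds with the same $\beta$ for small $r$, so a sequence of covers with radii tending to zero gives the second. For a Lipschitz surface it holds for small $r$ with some $\beta>0$. If $\H^m(E)=0$, we can therefore sum a sequence of such functions to get an integrable function whose integral over every $S\in\mathcal S^k(E)$ is infinite.
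\end{proof}

We need the following well known consequence of Dorronsoro's theorem \cite{Do}, see also \cite{DS}. Let $G\colon\Rm\to\rn$ be $N$--Lipschitz, $D\ge1$ and $\delta>0$. For a dyadic cube $I$ of side $\ell(I)$ let
$$\Omega(I)=\ell(I)^{-1}\inf_{\alpha\text{ affine}}\ \sup\{|G(s)-\alpha(s)|\colon\dist(s,I)\le D\ell(I)\}.$$
Then the dyadic subcubes $I$ of a dyadic cube $I_0$ with $\Omega(I)>\delta$ have total measure at most $C(n,N,D,\delta)|I_0|$.

Let $L_I$ be the mean of $\nabla G$ over $I$. By the divergence theorem it differs from the gradient of a best approximation $\alpha$ by at most $C\Omega(I)$. Call $I$ \textit{flat} if $|G(s)-G(t)-L_I(s-t)|\le\delta\ell(I)$ whenever $t\in I$ and $|s-t|\le D\ell(I)$. It follows that
\begin{equation}\label{EDor}
\sum_{I\subset I_0,\ I\text{ not flat}}|I|\le C(n,N,D,\delta)\,|I_0| .
\end{equation}

\section{Graphs which avoid an unrectifiable set}

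A \textit{vertical disc} is a set $\{y\}\times B(t,\tau)\subset\rk\times\Rm$. The proposition below says that a union of vertical discs which is small on every $m$--dimensional Lipschitz graph can be avoided by perturbing most horizontal planes.

That Lipschitz perturbations shrink purely unrectifiable sets is known in qualitative form \cite{Pu}, \cite{Ba}. Quantitative projection theorems for Ahlfors regular sets are proved in \cite{MO}, \cite{Or} and \cite{Da}. We need a quantitative statement without regularity, in which the graph is also well distributed. The proof exploits the extinction of a critical branching process, an idea used for random Cantor sets in \cite{PS}. The cuts in Step 1 imitate the sparse cuts of graph partitioning \cite{KVV}, and the coding in Step 6 is due to Jones \cite{Jo}.

\begin{prop}\label{Pavoid}
For every $\ep\in(0,1/2)$ there is $N=N(n,\ep)$ with the following property. Let $K\subset B(0,1)$ be a countable union of vertical discs and $\mu=\H^m|_K$. Suppose that $\mu(K)\le1$ and
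\begin{equation}\label{Eunrect}
\mu(\{(g(t),t)\colon t\in\Rm\})\le1/N\quad\text{for every $N$--Lipschitz }g\colon\Rm\to\rk .
\end{equation}
Let $\Delta\subset\rk$ be a $k$--simplex and $\rho\ge0$ a Borel function in $\rn$. Then for every $t\in\Rm$ outside a set of measure at most
\begin{equation}\label{Eexc}
C\ep+C\mu(\{z\colon\dist(z',\partial\Delta)\le\ep\})
\end{equation}
there is a $4\sqrt m$--Lipschitz map $f\colon\rk\to\Rm$ such that
\begin{enumerate}[\rm(a)]
\item $|f-t|\le\sqrt m\,\ep$, and $f=t$ outside the interior of $\Delta$,
\item $(y,f(y))\notin K$ whenever $\dist(y,\Delta)\le\ep$,
\item $\int_\Delta\rho(y,f(y))\,dy\le\ep^{-1}\int_{\rn}\rho\,dz$.
\end{enumerate}
\end{prop}

\begin{proof}
For $j\ge0$ let $\ell_j=2^{-j}\ep$ and let $\D_j$ be the family of half--open cubes of the lattice $\omega+\ell_j\mathbb Z^m$. The shift $\omega\in[0,\ep)^m$ will be chosen in Step 5, and no constant depends on it. The \textit{load} of a set $W\subset\rk$ in a cube $I$ is
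$$w(W,I)=\mu(W\times I)/|I| .$$

\smallskip
\textit{Step 1. Cells.} For each $I\in\D_j$ we define a finite partition $\W(I)$ of $\rk$ into boxes, that is, products of intervals. Start from the partition of the parent of $I$, or from $\{\rk\}$ if $j=0$. Suppose that a box $W$, a coordinate $y_i$ and a number $a$ satisfy
\begin{multline}\label{Ecut}
w(W\cap\{|y_i-a|\le\ell_j\},I)\\
<\ep^2\,w(W\cap\{y_i<a-\ell_j\},I)\,w(W\cap\{y_i>a+\ell_j\},I).
\end{multline}
Then we \textit{cut} $W$ into $W_-=W\cap\{y_i<a\}$ and $W_+=W\setminus W_-$. The \textit{strip} of this cut is $W\cap\{|y_i-a|\le\ell_j\}$ and its \textit{value} is $w(W_-,I)w(W_+,I)$. We repeat this until no cut is possible. The process ends because all boxes meet the unit ball and have sides at least $\ell_j$.

A pair $(W,I)$ with $I\in\D_j$ and $W\in\W(I)$ is a \textit{cell} of level $j$. If $j\ge1$, it is contained in a unique parent cell of level $j-1$. Let $V_{-1}=\{y\in\Delta\colon\dist(y,\partial\Delta)>\ep\}$. The \textit{core} of $(W,I)$ is
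$$V=\{y\in\widehat V\colon\dist(y,\rk\setminus W)>\ell_j\},$$
where $\widehat V$ is the core of the parent cell, or $V_{-1}$ if $j=0$. A point of $(\widehat V\cap W)\setminus V$ lies in the strip of one of the cuts of level $j$ which produced $W$. Put
$$\varphi_{W,I}(y)=\min\{1,(2-4\dist(y,V)/\ell_j)^+\}.$$
This function vanishes outside $W$ and outside the interior of $\Delta$. Where it is positive, the function of the parent cell equals $1$.

\smallskip
\textit{Step 2. A random graph.} Let $t\in I_0\in\D_0$. The cells $(W,I_0)$ are declared \textit{active}, with old height $t$. Each active cell $(W,I)$ chooses a new height in $I$, independently of all other choices, as follows.

If $w(W,I)\ge1/2$, the new height is uniformly distributed in $I$. Let $I'$ be the child of $I$ containing it. The cells $(W',I')$ with $W'\subset W$ become active, and they take this height as their old height.

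If $w(W,I)<1/2$, the cell is called \textit{light}. The projection of $K\cap(W\times I)$ then covers less than half of $I$. The new height is uniformly distributed in the rest of $I$, and the cell has no successors.

Define
$$f=t+\sum_{(W,I)\text{ active}}(\text{new height}-\text{old height})\,\varphi_{W,I}.$$
The series converges uniformly and its terms are $4\sqrt m$--Lipschitz. The sets $\{0<\varphi_{W,I}<1\}$ of distinct active cells are disjoint, so $f$ is $4\sqrt m$--Lipschitz. It takes values in $\overline{I_0}$, and (a) holds.

Let $\PP$ be the joint distribution of $t$, taken with Lebesgue measure, and of the random choices. Let $\EE$ denote the integral with respect to $\PP$. Conditioning on $I_0$ turns $\PP$ into a probability measure. Let $\F_j$ be the $\sigma$--algebra generated by the active cells of levels at most $j$.

Fix $y$. Suppose that $y$ lies in the box of an active cell $(W,I)$ of level $j$, and that the functions $\varphi$ of all ancestors of this cell equal $1$ at $y$. We claim that
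\begin{equation}\label{Edens}
\text{given $\F_j$, the value $f(y)$ has density at most $2^{m+1}/|I|$ on $\overline I$.}
\end{equation}
Follow the active cells whose boxes contain $y$, from $(W,I)$ on, and stop at the first one which is light or has $\varphi(y)<1$. The cubes $J$ at which this can happen are disjoint, and each is reached with probability $|J|/|I|$. If we stop at $J$, then $f(y)$ is a fixed convex combination of the old and the new height. These are independent and have densities at most $2/|J|$ on $J$, so $f(y)$ has density at most $2^{m+1}/|J|$ on $J$. If we never stop, $f(y)$ is the limit of a uniformly chosen nested sequence of cubes, and on this event its density is at most $1/|I|$ outside the stopping cubes. This proves \eqref{Edens}.

Taking $j=0$ we get $\PP(f(y)\in A)\le2^{m+1}|A|$. Hence (c) fails only on an event of measure at most $C\ep$. Moreover, for every Borel set $K'\subset K$,
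\begin{equation}\label{Ehit}
\PP(\text{the graph of $f$ meets }K')\le2^{m+1}\mu(K').
\end{equation}

\smallskip
\textit{Step 3. The total value of the cuts.} Consider the active cells of level $j$ together with the light active cells of lower levels. Let $Z_j$ be the sum of their loads, and let $X_j$ be the sum of the products of the loads over ordered pairs of distinct cells among them. Let $Y_j$ be the sum of the values of the cuts of level $j$ which produced the active cells of level $j$.

The passage from $w(W,I)$ to $w(W,I')$ preserves the expected load, and it is independent for distinct cells. A cut preserves $Z_j$ and increases $X_j$ by twice its value. Thus $Z_j$ and $X_j-2(Y_0+\dots+Y_j)$ are martingales, and the second starts from $0$. Also $\EE Z_0\le1$, $Z_{j+1}\le2^mZ_j$ and $X_j\le Z_j^2$.

Let $T$ be the first $j$ with $Z_j>1/\ep$. Then $\PP(T<\infty)\le\ep$, and by optional stopping
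\begin{equation}\label{Evalue}
\EE\Bigl(\chi_{\{T>0\}}\sum_{j\le T}Y_j\Bigr)\le\sup_j\EE\bigl(\chi_{\{T>0\}}Z_{\min\{j,T\}}^2\bigr)\le2^m/\ep .
\end{equation}
Hence $T=\infty$ and $\sum_jY_j\le\ep^{-2}$ outside an event of measure $C\ep$.

Say that $y\in V_{-1}$ is \textit{lost} at level $j$ if $j$ is the first level at which it lies in the box, but not in the core, of an active cell. It then lies in the strip of a cut counted in $Y_j$. By \eqref{Ecut} these strips have total load at most $\ep^2Y_j$. So by \eqref{Edens}, given $\F_j$, the graph meets $K$ over a point lost at level $j$ with probability at most $2^{m+1}\ep^2Y_j$. By \eqref{Evalue}, the event that $T=\infty$ and the graph meets $K$ over some lost point has measure at most $C\ep$.

Call a point $z=(y,f(y))\in K$ a \textit{regular hit} if $T=\infty$, $\sum_jY_j\le\ep^{-2}$, and $y$ is a point of $V_{-1}$ which is never lost. We apply \eqref{Ehit} to the part of $K$ over the $\ep$--neighborhood of $\partial\Delta$. We conclude that, outside an event whose measure is bounded as in \eqref{Eexc}, (c) holds and every point violating (b) is a regular hit. It remains to show that regular hits occur only on an event of measure $C\ep$.

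\smallskip
\textit{Step 4. Density at a regular hit.} Let $z=(y,f(y))$ be a regular hit. Then $y$ is not in the box of a light active cell, for otherwise $f(y)$ would be the new height of that cell. So there is an infinite chain of active cells $(W_j,I_j)$ with $z''\in\overline{I_j}$ and
\begin{equation}\label{Echain}
\tfrac12\le w(W_j,I_j)\le\tfrac1\ep,\qquad B(y,\ell_j)\subset W_j,\qquad
\sum_{j\ge1}w(W_{j-1}\setminus W_j,I_j)\le2\ep^{-2}.
\end{equation}
The last inequality holds because, in each cut leading from $W_{j-1}$ to $W_j$, the retained side has load at least $1/2$.

Let $a$ be a median of the coordinate $y_i$ for the load of $(W_j,I_j)$, and put $u(s)=w(W_j\cap\{y_i>s\},I_j)$. For $s\ge a$ no cut is possible at $s+2\ell_j$, and so
$$u(s)-u(s+3\ell_j)\ge\tfrac14\ep^2\,u(s+3\ell_j).$$
Thus $u$ decays exponentially, and the same is true on the other side of $a$. If $y^j\in\rk$ is the vector of the medians, we obtain
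\begin{equation}\label{Etail}
w(W_j\setminus B(y^j,R\ell_j),I_j)\le\psi(R),
\end{equation}
where $\psi$ depends only on $n$ and $\ep$, and $\psi(R)\to0$ as $R\to\infty$.

Fix $R_0$ with $\psi(R_0)<2^{-m-2}$. The set $W_{j+1}\cap B(y^{j+1},R_0\ell_{j+1})$ has load at least $1/4$ in $I_{j+1}$, hence at least $2^{-m-2}$ in $I_j$. It therefore meets $B(y^j,R_0\ell_j)$, and $|y^{j+1}-y^j|\le2R_0\ell_j$. Since the discs are open, $w(\{y\},I_j)=1$ for large $j$, and so $y^j\to y$. Consequently
\begin{equation}\label{Ecentre}
|y-y^j|\le4R_0\ell_j\qquad\text{for all }j .
\end{equation}
The set $B(y^j,R_0\ell_j)\times I_j$ has $\mu$--measure at least $\ell_j^m/4$. Hence there is $\kappa=\kappa(n,\ep)>0$ such that every regular hit belongs to the Borel set
$$K_0=\{z\in K\colon\mu(B(z,r))\ge\kappa r^m\text{ for }0<r\le\ep\}.$$

\smallskip
\textit{Step 5. Crowded levels.} Fix $R\ge1/\ep$ with $\psi(R-1-4R_0)\le\kappa\ep^m/2$, and an integer $q$ with $2^q\ge9R$. A level $j\ge0$ is \textit{crowded} for $z\in K_0$ if there is $\tilde z\in K_0$ with
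$$|\tilde z''-z''|<\ep\ell_j,\qquad R\ell_j<|\tilde z'-z'|<8R\ell_j .$$
It is \textit{deep} for $z$ if $B(z'',2\ep\ell_j)$ is contained in a cube of $\D_j$. Only the second notion depends on $\omega$.

Let $j\ge q$ be crowded and deep for a regular hit $z$. The ball $B(\tilde z,\ep\ell_j)$ has $\mu$--measure at least $\kappa\ep^m|I_j|$, and by \eqref{Echain} it lies in $W_{j-q}\times I_j$. By \eqref{Etail} and \eqref{Ecentre}, its part in $W_j\times I_j$ has measure at most $\kappa\ep^m|I_j|/2$. Therefore
$$\sum_{i=j-q+1}^jw(W_{i-1}\setminus W_i,I_i)\ge2^{-mq}\,w(W_{j-q}\setminus W_j,I_j)\ge2^{-mq-1}\kappa\ep^m .$$
In view of \eqref{Echain}, there is an integer $M=M(n,\ep)$ such that fewer than $M$ levels are both crowded and deep for a regular hit.

Let $K_1$ be the set of points of $K_0$ with fewer than $2M$ crowded levels. Let $K_2$ be the set of points of $K_0\setminus K_1$ for which at least $M$ of the first $2M$ crowded levels are not deep. Every regular hit lies in $K_1\cup K_2$. If $\omega$ is uniformly distributed, a given level fails to be deep for a given point with probability at most $4m\ep$. So a given point lies in $K_2$ with probability at most $8m\ep$, and we can fix $\omega$ with $\mu(K_2)\le8m\ep$.

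\smallskip
\textit{Step 6. The set $K_1$ lies on few graphs.} Take nested partitions of $\rn$ into cubes, those of level $j\ge0$ having diameter $\ep\ell_j/4$. Two cubes of level $j$ are \textit{opposed} if they contain points $z$ and $\tilde z$ of $K_1$, respectively, with
$$|z''-\tilde z''|<\ep\ell_j/2,\qquad2R\ell_j\le|z'-\tilde z'|\le4R\ell_j .$$
In this case $j$ is crowded for all points of $K_1$ in the two cubes. Each cube is opposed to at most $C(n,\ep)$ others.

We attach binary words to the cubes, level by level. A cube first inherits the word of its parent, or the empty word if $j=0$. Then we go through the finitely many opposed pairs. If one word of a pair is an initial segment of the other, we append at most one letter to each so that neither is an initial segment of the other. Further extensions preserve this property.

Along the cubes containing a point of $K_1$, the words stabilize at a length of at most $2MC(n,\ep)$. Thus the final words divide $K_1$ into at most $N_1=N_1(n,\ep)$ classes, and two points of one class never lie in opposed cubes. Since $|z'-\tilde z'|<2\le4R\ell_0$, such points satisfy $|z'-\tilde z'|\le(8R/\ep)|z''-\tilde z''|$. By Kirszbraun's theorem each class lies on the graph of an $8R/\ep$--Lipschitz map $\Rm\to\rk$.

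With $N=\max\{8R,N_1\}/\ep$, the assumption \eqref{Eunrect} gives $\mu(K_1)\le\ep$. By \eqref{Ehit}, the graph meets $K_1\cup K_2$ only on an event of measure $C\ep$. Hence (a)--(c) hold outside an event bounded as in \eqref{Eexc}, and the proposition follows from Fubini's theorem.
\end{proof}

\section{Turns}

Throughout this section and the next, $\sigma$ is a Frostman measure with compact support and $\ep\in(0,1/2)$. We write $r_j=2^{-j}$ for $j\in\mathbb Z$, and $b=16n$.

A subspace of $\rn$ of dimension at most $m$ meets the graph of almost every linear map $\rk\to\Rm$ only at the origin. By compactness there are a finite set $\A$ of linear maps $\rk\to\Rm$ of norm at most $1$ and a constant $c\in(0,1/4)$, both depending only on $k$ and $m$, with the following property. For every subspace $V$ with $\dim V\le m$, some $A\in\A$ satisfies
\begin{equation}\label{Etrans}
\dist((y,Ay),V)\ge8c|y|,\qquad y\in\rk .
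\end{equation}
We order $\A$ cyclically.

For $x\in\spt\sigma$ and $A\in\A$, let $U_j(x,A)\subset B(x,br_j)$ be the open $cr_j$--neighborhood of
$$P_j(x,A)=\{x+(y,Ay)\colon r_{j+1}\le|y|_\infty\le r_j\}.$$
We say that $A$ is \textit{blocked} at $(x,j)$ if
$$\sigma(U_j(x,A))>\ep\,\sigma(B(x,br_j)).$$
For all sufficiently negative $j$ nothing is blocked, and for these $j$ we let $A_j(x)$ be a fixed element of $\A$. We continue by induction. If $A_j(x)$ is not blocked at $(x,j)$, we put $A_{j+1}(x)=A_j(x)$. Otherwise $A_{j+1}(x)$ is the successor of $A_j(x)$, and $j$ is called a \textit{turn} of $x$. The maps $x\mapsto A_j(x)$ are Borel.

Among $\#\A$ consecutive turns every element of $\A$ is blocked at least once. Hence, for each interval $J\subset\mathbb Z$ and each $A\in\A$,
\begin{equation}\label{Ecyclic}
\#\{j\in J\colon j\text{ is a turn of }x\}\le\#\A\,\bigl(1+\#\{j\in J\colon A\text{ is blocked at }(x,j)\}\bigr).
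\end{equation}
The density of turns near a point $z$ is measured by
$$s^a_j(z)=r_j^{-m}\sigma(\{x\in B(z,ar_j)\cap\spt\sigma\colon j\text{ is a turn of }x\}),\qquad a\ge1 .$$

\begin{lemma}\label{Lturn}
Given $N,a\ge1$ and $\delta>0$, there is $M_0=M_0(n,\ep,N,a,\delta)$ with the following property. If $\Gamma$ is the image of an $N$--bi--Lipschitz map $G\colon\Rm\to\rn$, $B$ is a ball of radius $r$, and $(a+2b)r_h\le r$, then
$$\H^m\Bigl(\Bigl\{z\in\Gamma\cap B\colon\sum_{j\ge h}s_j^a(z)>M_0\,r^{-m}\sigma(2B)\Bigr\}\Bigr)\le\delta r^m .$$
\end{lemma}

\begin{proof}
In this proof $C$ may depend on $n,\ep,N,a$ and $\delta$. Let $D=3bN$ and $\delta_1=c/(1+D)$, and use these two parameters in the definition of flat cubes in \eqref{EDor}.

For $t\in\Rm$ let $I_j$ be the dyadic cube of side $r_j$ containing $t$. The means $L_{I_j}$, $j\ge h$, form a bounded martingale. Starting from $h$, mark successively the first index at which $L_{I_j}$ differs by more than $\delta_1$ from its value at the previous mark. By the orthogonality of martingale increments, the mean number of marks over a cube of side $r_h$ is at most $C$. By \eqref{EDor} the same is true for the number of $j\ge h$ such that $I_j$ is not flat.

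The set $G^{-1}(B)$ is covered by dyadic cubes of side $r_h$ of total measure at most $Cr^m$. Chebyshev's inequality thus gives a Borel set $\Gamma_0\subset\Gamma\cap B$ with $\H^m(\Gamma\cap B\setminus\Gamma_0)\le\delta r^m/2$ and with the following property. For $z\in\Gamma_0$, the indices $j\ge h$ split into at most $C$ single indices and at most $C$ intervals $J$, and for each $J$ there is a subspace $V$ with $\dim V\le m$ such that
\begin{equation}\label{Eflat}
\dist(w,z+V)\le cr_j\qquad\text{for }w\in\Gamma\cap B(z,3br_j),\ j\in J .
\end{equation}
Here $V$ is the range of $L_{I_j}$ at the last mark not exceeding $\min J$.

Let $\nu(x)$ be the number of turns $j\ge h$ of $x$ with $\dist(x,\Gamma_0)<ar_j$. Then $\nu=0$ outside $2B$. Since $\H^m(\Gamma\cap B(x,ar_j))\le Cr_j^m$, Fubini's theorem gives
$$\int_{\Gamma_0}\sum_{j\ge h}s_j^a\,d\H^m\le C\int_{2B}\nu\,d\sigma .$$
It is therefore enough to show that the last integral is at most $C\sigma(2B)$.

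Define
\begin{align*}
H_j&=\{w\in2B\colon cr_j\le\dist(w,\Gamma)\le2br_j\},\\
E_j&=\{x\in\spt\sigma\colon\sigma(H_j\cap B(x,br_j))>\ep\,\sigma(B(x,br_j))\}.
\end{align*}
We can cover $E_j$ by balls of radius $br_j$ which are centered in $E_j$ and have bounded overlap. Hence $\sigma(E_j)\le C\sigma(H_j)$. The sets $H_j$ also have bounded overlap, and so
\begin{equation}\label{Elayers}
\sum_j\sigma(E_j)\le C\sigma(2B).
\end{equation}

Fix $x\in\spt\sigma$. At most $C$ indices satisfy $cr_j\le\dist(x,\Gamma_0)<ar_j$. Let $l\ge h$ satisfy $\dist(x,\Gamma_0)<cr_l$, and choose $z\in\Gamma_0$ with $|x-z|<cr_l$. Let $J$ and $V$ be as in \eqref{Eflat} for this $z$, and take $A$ as in \eqref{Etrans}. If $j\in J$, $j\le l$ and $w\in U_j(x,A)$, then
$$|w-z|<2br_j,\qquad\dist(w,z+V)\ge4cr_j-2cr_j=2cr_j .$$
By \eqref{Eflat}, $w\in H_j$. Thus $A$ can be blocked at $(x,j)$ only if $x\in E_j$. By \eqref{Ecyclic}, $x$ has at most $C+C\sum_j\chi_{E_j}(x)$ turns in $[h,l]$. This bound does not depend on $l$. Hence $\nu\le C+C\sum_j\chi_{E_j}$, and \eqref{Elayers} completes the proof.
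\end{proof}

Next we describe the sets in which the graph through $x$ will lie. Write
$$\theta_j(z)=\theta(z,2br_j),\qquad\gamma=2^{-m-1}.$$
Note that
\begin{equation}\label{Etheta}
\theta_j(z)\ge2\gamma\,\theta(x,br_j)\qquad\text{for }z\in B(x,br_j).
\end{equation}
Fix an integer $p\ge1$ and a number $M\ge1$. For $x\in\spt\sigma$ we define the \textit{free set} $F_j(x)\subset B(x,br_j)$ as follows. If $j$ is not a turn of $x$, it consists of the points $z\in B(x,br_j)$ such that
\begin{equation}\label{Efree1}
\theta_l(z)\le\tfrac12\theta_j(z)\qquad\text{for all }l\ge j+p .
\end{equation}
If $j$ is a turn of $x$, let $\lambda=\lambda_j(x)\le1$ be the power of $2$ with $\lambda/2<\theta(x,br_j)\le\lambda$. Then $F_j(x)$ consists of the points $z\in B(x,br_j)$ such that
\begin{equation}\label{Efree2}
\sum_{i=j+p}^ls_i^b(z)\le M\lambda\qquad\text{whenever }l\ge j+p\text{ and }\theta_l(z)\ge\gamma\lambda .
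\end{equation}
The set $\{(x,z)\colon z\in F_j(x)\}$ is Borel.

\begin{lemma}\label{Lsum}
For every $z\in\rn$,
$$\sum_{j\in\mathbb Z}r_j^{-m}\sigma(\{x\in\spt\sigma\colon z\in F_j(x)\})\le C(p+M).$$
\end{lemma}

\begin{proof}
The points $x$ for which $j$ is not a turn contribute at most $C\theta_j(z)$ to the $j$th term, and they contribute only if \eqref{Efree1} holds. Within one residue class modulo $p$, the numbers $\theta_j(z)\le1$ for such $j$ decrease at least by the factor $2$ from each to the next. So the total contribution is at most $Cp$.

Let $a_{j,\lambda}$ be the contribution of the points $x$ for which $j$ is a turn and $\lambda_j(x)=\lambda$. Clearly $a_{j,\lambda}\le s_j^b(z)$. We also have $a_{j,\lambda}\le C\lambda$. Indeed, $B(z,br_j)$ is covered by $C$ balls of radius $br_j/2$, and each of them which contains such a point $x$ lies in $B(x,br_j)$.

Fix $\lambda$, and let $j\le l$ be two indices with $a_{j,\lambda}>0$ and $a_{l,\lambda}>0$. The first inequality implies \eqref{Efree2}. The second implies $\theta_l(z)\ge\gamma\lambda$, by \eqref{Etheta}. Hence
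$$\sum_{i=j}^la_{i,\lambda}\le Cp\lambda+M\lambda .$$
The same bound follows for the sum over all $i$. Finally we sum over $\lambda=1,\frac12,\frac14,\dots$
\end{proof}

\section{$\int T_L\rho\,d\sigma\le C\int\rho\,dz$}

Fix a lower semicontinuous function $\rho\ge0$ and a point $x\in\spt\sigma$. We construct a polyhedral graph through $x$ with random vertices, in the spirit of the deformation theorem \cite{FF}, and then modify its faces.

Choose a triangulation of $\rk\setminus\{0\}$ which is invariant under $y\mapsto2y$, and in which each shell $\{r_{j+1}\le|y|_\infty\le r_j\}$ is a union of finitely many $k$--simplices with vertices on its boundary. To get one, triangulate the boundary of the unit cube, order its vertices, and subdivide the truncated cones over its simplices in the usual way for prisms. Let $d$ be the largest number of $k$--simplices with a common vertex.

For a vertex $v$ with $|v|_\infty=r_j$ put
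$$\Psi(v)=x+(v,A_j(x)v)+\xi_v,\qquad\xi_v\in B(0,\beta r_j)\subset\rn .$$
Extend $\Psi$ affinely to the simplices and put $\Psi(0)=x$. We fix $\beta=\beta(n)\le c/2$ so small that $y\mapsto\Psi(y)'-y$ is $\frac12$--Lipschitz for every choice of the $\xi_v$. Then $\Psi(\rk)$ is the graph of an $L_1$--Lipschitz map on $\rk$, where $L_1=L_1(n)$. Set
$$L_0=L_1+4\sqrt m .$$

A \textit{face} of scale $j$ is the image, for some choice of the $\xi_v$, of a $k$--simplex in the $j$th shell. It lies in $B(x,br_j/4)$. A face $S$ is the graph of an affine map $\alpha_S$ over a simplex $S'$. We define
$$\cost(S)=\min\int_{S'}\rho(y,f(y))\,dy,$$
where $f$ runs over the $L_0$--Lipschitz maps on $S'$ with $f=\alpha_S$ on $\partial S'$. By the Arzel\`a--Ascoli theorem and Fatou's lemma, the minimum is attained and is a lower semicontinuous function of the vertices. A face $S$ of scale $j$ is \textit{bad} if
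$$\cost(S)>\ep^{-1}r_j^{-m}\int_{F_j(x)}\rho\,dz .$$

\begin{lemma}\label{Lface}
For every sufficiently small $\ep$, depending only on $n$, there are $M$ and $p$, depending only on $n$ and $\ep$, with the following property. If $S$ is a face of scale $j$, then the set of $\zeta\in B(0,2\beta r_j)$ for which $S+\zeta$ is a bad face of scale $j$ has measure at most $C\ep r_j^n$. The constant $C$ does not depend on $\ep$.
\end{lemma}

\begin{proof}
Write $r=r_j$ and $F=F_j(x)$. Let $a=b+10b(L_0+1)$ and choose $p$ with
$$(a+2b)2^{-p}\le\min\{c/2,\ep\}.$$

Suppose first that $j$ is not a turn of $x$, and let $A=A_j(x)=A_{j+1}(x)$. All faces of scale $j$ lie in the $cr/2$--neighborhood of $P_j(x,A)$. Let $z$ be a point of this neighborhood which is not in $F$. By \eqref{Efree1} and \eqref{Etheta}, there is a ball $B(z,\tau)\subset U_j(x,A)$ with $\theta(z,\tau)\ge\gamma\,\theta(x,br)$. By the $5r$--covering lemma there are disjoint balls $B(z_\nu,\tau_\nu)$ of this kind such that the balls $B(z_\nu,5\tau_\nu)$ cover all these points. Since $A$ is not blocked,
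$$\sum_\nu\tau_\nu^m\le\frac{\sigma(U_j(x,A))}{\gamma\,\theta(x,br)}\le C\ep r^m .$$
The set of $\zeta$ for which $S+\zeta$ meets $B(z_\nu,5\tau_\nu)$ has measure at most $Cr^k\tau_\nu^m$. So, for $\zeta$ outside a set of measure $C\ep r^n$, if $S+\zeta$ is a face then it lies in $F$.

For fixed $\zeta'$, Fubini's theorem shows that
$$\int_{S'+\zeta'}(\rho\chi_F)(y,\alpha_{S+\zeta}(y))\,dy\le\ep^{-1}r^{-m}\int_F\rho\,dz$$
except for a set of $\zeta''$ of measure at most $\ep r^m$. This proves the lemma in the first case.

Now let $j$ be a turn of $x$ and $\lambda=\lambda_j(x)$. For each $z\in B(x,br/3)\setminus F$ there is $l\ge j+p$ with
$$\theta_l(z)\ge\gamma\lambda,\qquad\sum_{i=j+p}^ls_i^b(z)>M\lambda .$$
From the balls $B(z,2br_l)\subset B(x,br)$ select disjoint balls $B(z_\nu,\tau_\nu)$ such that the balls $B(z_\nu,5\tau_\nu)$ cover $B(x,br/3)\setminus F$. As $\sigma(B(x,br))\le\lambda(br)^m$, we have $\sum_\nu\tau_\nu^m\le Cr^m$. Let
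$$K=\bigcup_\nu\ \{z_\nu'\}\times B(z_\nu'',5(L_0+1)\tau_\nu)\ \subset B(x,br/2).$$
An entire $L_0$--Lipschitz graph which meets $B(z_\nu,5\tau_\nu)$ meets the $\nu$th disc. If $w$ lies in this disc and $\tau_\nu=2br_l$, then $B(z_\nu,br_i)\subset B(w,ar_i)$ for $i\le l$. Therefore
\begin{equation}\label{EK}
\sum_{i\ge j+p}s_i^a(w)>M\lambda\qquad\text{for all }w\in K .
\end{equation}

Consider the affine map
$$\Phi(y,t)=(Dr)^{-1}(y-x',\,t-\alpha_S(y)),$$
which takes vertical discs to vertical discs. We choose $D=D(n)\ge b$ so large that $\Phi(B(x,br))\subset B(0,1)$ and $\H^m(\Phi(K))\le1$. Let $N=N(n,\ep)$ be given by Proposition \ref{Pavoid}. The preimage under $\Phi$ of a graph as in \eqref{Eunrect} is an $N'$--bi--Lipschitz image $\Gamma$ of $\Rm$, where $N'=N'(n,N)$.

We apply Lemma \ref{Lturn} with $B=B(x,br/2)$, $h=j+p$ and $\delta=1/N$. Here $(br/2)^{-m}\sigma(2B)\le2^m\lambda$. Choose $M\ge2^mM_0(n,\ep,N',a,1/N)$. Then \eqref{EK} gives $\H^m(K\cap\Gamma)\le(br/2)^m/N$. Thus $\Phi(K)$ satisfies \eqref{Eunrect}.

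The map $\Phi$ takes $S+\zeta$ to a horizontal simplex $\Delta\times\{t\}$, where
$$\Delta=\frac{S'+\zeta'-x'}{Dr},\qquad t=\frac{\zeta''-(\nabla\alpha_S)\zeta'}{Dr}.$$
For fixed $\zeta'$ we apply Proposition \ref{Pavoid} to $\Phi(K)$, $\Delta$ and $(\rho\chi_F)\circ\Phi^{-1}$. Suppose that $t$ is not exceptional and that $S+\zeta$ is a face. Transforming the resulting graph back by $\Phi^{-1}$, we get an $L_0$--Lipschitz map $f$ which agrees with $\alpha_{S+\zeta}$ on $\partial(S'+\zeta')$.

By (a), the graph of $f$ over $S'+\zeta'$ lies in $B(x,br/3)$ if $\ep$ is small. Since $5\tau_\nu\le\ep Dr$, it misses the balls $B(z_\nu,5\tau_\nu)$ by (b). Hence it lies in $F$, and (c) gives
$$\cost(S+\zeta)\le\ep^{-1}(Dr)^{-m}\int_F\rho\,dz .$$
So $S+\zeta$ is not bad.

Finally we integrate the bound \eqref{Eexc} over $\zeta'/(Dr)\in B(0,1)$. The $\ep$--neighborhood of $\partial\Delta$ has measure at most $C\ep$, so the integral is at most $C\ep$. The bad translates form a Borel set, which by Fubini's theorem has measure at most $C\ep r^n$.
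\end{proof}

We can now prove the main result.

\begin{thm}\label{Tmain}
Let $L>0$, let $\sigma$ be a Frostman measure in $\rn$, and let $\rho\ge0$ be lower semicontinuous. Then
$$\int T_L\rho\,d\sigma\le C(n)\max\{1,L^{-m}\}\int_{\rn}\rho\,dz .$$
\end{thm}

\begin{proof}
By monotone convergence we may assume that $\sigma$ has compact support. Fix $x\in\spt\sigma$ and let the $\xi_v$ be independent and uniformly distributed in their balls. For a simplex with vertices $v_0,\dots,v_k$, use $\xi_{v_0}$ and the differences $\xi_{v_i}-\xi_{v_0}$ as variables. When the differences are fixed, a change of $\xi_{v_0}$ translates the face. By Lemma \ref{Lface} and Fubini's theorem, the face is bad with probability at most $C_1\ep$, where $C_1=C_1(n)$. We now fix $\ep=\ep(n)$ with $C_1\ep(2d)^{k+1}<1$. This also fixes $M$ and $p$.

Enumerate the vertices and fix the values $\xi_v$ one at a time. A vertex belongs to at most $d$ faces. By Markov's inequality, we can choose its value so that for each of these faces the conditional probability of being bad grows at most by the factor $2d$. The other faces are not affected. Once the $k+1$ vertices of a face are fixed, this conditional probability is less than $1$, so the face is not bad. We thus obtain a choice for which no face is bad.

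Replace each face by a graph which realizes its cost. These graphs fit together to form an entire $L_0$--Lipschitz graph through $x$. There are at most $C$ faces of each scale, and so
$$T_{L_0}\rho(x)\le C\sum_{j\in\mathbb Z}r_j^{-m}\int_{F_j(x)}\rho\,dz .$$
We integrate with respect to $\sigma$ and use Lemma \ref{Lsum}. This proves the theorem for $L\ge L_0$.

For $L<L_0$ let $\Theta(y,t)=(y,L_0t/L)$. The image of $\sigma$ under $\Theta$ is a Frostman measure, and $T_L\rho(x)=T_{L_0}(\rho\circ\Theta^{-1})(\Theta x)$. Since $\int\rho\circ\Theta^{-1}\,dz=(L_0/L)^m\int\rho\,dz$, the theorem follows.
\end{proof}

\section{Hausdorff measure and moduli of surfaces}

In this section $L>0$ is arbitrary and the constants depend only on $n$ and $L$. By rotation, $\rk$ can be replaced by any $k$--plane. We begin with the boxing inequality in codimension $k$.

\begin{thm}\label{Tcontent}
For every $E\subset\rn$,
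$$C^{-1}\H^{n-k}_\infty(E)\le M_1(\Sigma_L^\infty(E))\le C\,\H^{n-k}_\infty(E).$$
Moreover, for every Borel function $\rho\ge0$ and every $t>0$,
\begin{equation}\label{Eweak}
\H^{n-k}_\infty(\{T_L\rho>t\})\le\frac Ct\int_{\rn}\rho\,dz .
\end{equation}
\end{thm}

\begin{proof}
By the Vitali--Carath\'eodory theorem it is enough to prove \eqref{Eweak} for lower semicontinuous $\rho$. Then $U=\{T_L\rho>t\}$ is open. By Frostman's lemma \cite[Theorem 8.8]{Mat}, $\H^m_\infty(U)\le C\sup\sigma(U)$, where $\sigma$ runs over Frostman measures. So \eqref{Eweak} follows from Theorem \ref{Tmain}.

If $\rho$ is admissible for $\Sigma^\infty_L(E)$, then $T_L\rho\ge(1+L^2)^{-k/2}$ on $E$ by \eqref{Earea}. Hence \eqref{Eweak} gives the lower bound. The upper bound is in Theorem \ref{Tupper}.
\end{proof}

Since $\Sigma_L^\infty(E)\subset\mathcal S^k(E)$, Theorems \ref{Tupper} and \ref{Tcontent} yield the case $p=1$ of Fuglede's problem.

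\begin{cor}\label{CFug}
For an arbitrary set $E\subset\rn$ and $1\le k<n$ the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $M_1(\mathcal S^k(E))=0$,
\item $M_1(\Sigma^\infty_L(E))=0$,
\item $\H^{n-k}(E)=0$.
\end{enumerate}
If $\rho\ge0$ is an integrable Borel function, then through $\H^{n-k}$--almost every point there passes an entire $L$--Lipschitz graph on which $\rho$ is integrable.
\end{cor}

Next we turn Theorem \ref{Tmain} into a statement about plans, that is, measures on families of surfaces, cf.\ \cite{ADS} and \cite{HKMM}. Let $\mathcal G$ be the space of $L$--Lipschitz maps $g\colon\rk\to\Rm$ with $g(0)=0$. It is compact and metrizable under locally uniform convergence.

\begin{thm}\label{Tplan}
Let $\sigma$ be a Frostman measure with compact support. Then there is a measure $\pi$ on $\spt\sigma\times\mathcal G$ with first marginal $\sigma$ such that
\begin{equation}\label{Eplan}
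\int\!\!\int_{\rk}\rho(x+(y,g(y)))\,dy\,d\pi(x,g)\le C\int_{\rn}\rho\,dz
\end{equation}
for all Borel functions $\rho\ge0$. Conversely, if a finite measure $\sigma$ admits such a plan $\pi$, then it is a constant multiple of a Frostman measure.
\end{thm}

\begin{proof}
The measures on $\spt\sigma\times\mathcal G$ with first marginal $\sigma$ form a convex weak* compact set. Let $\rho\ge0$ be continuous with compact support. Then the inner integral in \eqref{Eplan} is a uniformly continuous function of $(x,g)$. Choosing $g$ as a piecewise constant function of $x$, we see that the minimum over $\pi$ of the left side is $\int T_L\rho\,d\sigma$. By Theorem \ref{Tmain} it does not exceed the right side.

The difference of the two sides is affine and continuous in $\pi$, and linear in $\rho$. The minimax theorem \cite{Si} gives a single $\pi$ for which \eqref{Eplan} holds for all such $\rho$. This is an inequality between two Radon measures, so it extends to Borel functions.

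For the converse, test \eqref{Eplan} with the characteristic function of $B(z,(2+L)r)$. This gives $r^k\sigma(B(z,r))\le Cr^n$.
\end{proof}

\begin{thm}\label{TAM}
Suppose that $E\subset\rn$ is a Suslin set or has $\sigma$--finite $\H^{n-k}$--measure. Then
$$C^{-1}\H^{n-k}(E)\le AM(\Sigma_L(E))\le C\,\H^{n-k}(E).$$
\end{thm}

\begin{proof}
The upper bound is in Theorem \ref{Tupper}. Let $0<t<\H^m(E)$. There is a Borel set $F$ with $t<\H^m(F)<\infty$ such that all Borel subsets of $F\setminus E$ are $\H^m$--null. If $E$ is Suslin, $F$ can be taken to be a compact subset of $E$, see \cite[2.10.47--48]{Fed}. In the other case we take a Borel hull of a subset of $E$ whose measure is finite and exceeds $t$.

By the upper density theorem \cite[Theorem 6.2]{Mat} and Egorov's theorem, there are a compact set $K\subset F$ and $\delta>0$ such that $\H^m(K)>t$ and $\H^m(K\cap B(z,r))\le Cr^m$ for all $z$ and $r\le\delta$. Divide $\rn$ into cubes $Q$ of side $\delta$. The measures $C^{-1}\H^m|_{K\cap Q}$ are Frostman measures. Let $\pi_Q$ be their plans from Theorem \ref{Tplan}, and let $\pi=\sum_Q\pi_Q$. Put
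$$J_\rho(x,g)=\int_{|y|<\delta}\rho(x+(y,g(y)))\,dy .$$
For $x\in\overline Q$ this involves only the values of $\rho$ in the $(1+L)\delta$--neighborhood of $Q$. These neighborhoods have bounded overlap, and so $\int J_\rho\,d\pi\le C\int\rho\,dz$.

Let $(\rho_i)$ be admissible for $\Sigma_L(E)$. The pairs $(x,g)\in K\times\mathcal G$ with
$$\liminf_iJ_{\rho_i}(x,g)<(1+L^2)^{-k/2}$$
form a Borel set. Its projection to $K$ is a Suslin set, hence measurable, and by \eqref{Earea} it does not meet $E$. The projection is therefore $\H^m$--null, and the set of pairs is $\pi$--null. Since $\pi$ has mass at least $t/C$, Fatou's lemma gives
$$t\le C\liminf_i\int J_{\rho_i}\,d\pi\le C\liminf_i\int_{\rn}\rho_i\,dz .$$
We let $t\to\H^m(E)$.
\end{proof}

\begin{rmrk}
For $k=1$, Theorem \ref{TAM} contains the lower bound in \eqref{Ecurves}, with a proof that does not use the co--area formula. It shows that the almost straight paths in one prescribed direction already carry a fixed proportion of $AM(\Gamma(E))$. The value $L=0$ cannot be allowed for any $k$. Indeed, $M_1(\Sigma_0^\infty(E))$ is the outer measure of the projection of $E$ to $\Rm$, and this can vanish for sets of positive $\H^m$--measure.
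\end{rmrk}

\end{document}
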